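\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[1]{\left(#1\right)}
\newcommand{\e}[1]{\textnormal{e}\pr{#1}}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{coro}{Corollary}

\begin{document}

\title{Taylor coefficients of period functions on the cut plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The period function of $\sum_{n\ge1}\sigma_a(n)\e{nz}$ is holomorphic in $|\arg z|<\pi$. Bettin and Conrey found the leading term of its Taylor coefficients at points $\tau$ with $\Re\tau>0$. We treat the whole domain of holomorphy, for all complex $a$. For $\Re\tau\ge0$ we obtain a complete asymptotic expansion. For $\Re\tau<0$ we prove a formula whose main term comes from a convergent of $\Re\tau$ and whose error term is best possible when $|\Re a|>1$. We also evaluate the mean square of the coefficients, with no Diophantine hypothesis, and express its exact rate of growth through the irrationality exponent of $\Re\tau$.
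\end{abstract}

\section{Introduction}

Write $\sigma_a(n)=\sum_{d\mid n}d^a$ and $\e z=e^{2\pi iz}$. The series
\[
\s_a(z):=\sum_{n=1}^\infty\sigma_a(n)\e{nz}
\]
converges only in the upper half plane. Nevertheless $\s_a(z)-z^{-1-a}\s_a(-1/z)$ continues to $\C':=\C\setminus\R_{\le0}$. This is the Eisenstein case of the theory of period functions of Lewis and Zagier~\cite{LZ}. Bettin and Conrey~\cite{BC} made the continuation explicit and gave an asymptotic formula for the Taylor coefficients at any $\tau$ with $\Re\tau>0$. Their exact formula for the second moment of $\zeta(s)$ rests on these two results. Akatsuka and Murakami~\cite{AM} later obtained a complete asymptotic expansion in the case $a=0$, $\tau=1$, as conjectured by Zagier.

These results cover half of $\C'$, and our aim is to describe the coefficients everywhere. There are three regimes. After division by the natural geometric factor, the $m$-th coefficient decays exponentially in $\sqrt m$ when $\Re\tau>0$. On the imaginary axis it behaves like a power of $m$ times an almost periodic function of $\sqrt m$. When $\Re\tau<0$ the circle of convergence touches the cut at $\Re\tau$, and the size of the coefficients depends on the continued fraction of this number.

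Most of the paper concerns the third regime. As in the circle method, each fraction with denominator up to about $\sqrt m$ contributes an explicit term to the $m$-th coefficient. We show that these terms are asymptotically orthogonal for every $\tau$, and this determines the rate of growth in mean square. Individual coefficients grow at the same rate if $|\Re a|\ge1$, and for any $a$ if $\Re\tau$ is sufficiently well approximable. We do not settle the pointwise rate in the remaining cases. We do show that the best possible error term for $a=0$ would imply $\zeta(\frac12+it)\ll t^{1/8+\eps}$.

For $\Re\tau<0$ the coefficients are essentially smooth sums of $\sigma_a(n)\e{n\Re\tau}$ over intervals of square-root length. Ernvall-Hyt\"onen and Karppinen~\cite{EK} bounded the analogous sums for cusp forms (see also~\cite{JV}), and Ernvall-Hyt\"onen~\cite{E2} did so for $d(n)$ away from the major arcs. At $a=0$ our pointwise exponent agrees with theirs. Our proof, which covers all $a$ and all frequencies, instead uses differencing in two variables, in the manner of Titchmarsh~\cite{Ti}. Mean squares of such sums have been studied at rational frequencies, for example in~\cite{Ju2} and~\cite{E1}. Continued fractions play a similar role in the work of Wilton~\cite{Wi} on $\sum d(n)\e{nx}/n$, and in that of Petrykiewicz~\cite{Pe} on H\"older exponents of integrals of modular forms.

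\section{Statement of results}

Let $E_{a+1}=1+2\s_a/\zeta(-a)$ and $\psi_a(z)=E_{a+1}(z)-z^{-1-a}E_{a+1}(-1/z)$. By \cite[Theorem~1]{BC},
\[
\psi_a(z)=\frac i{\pi z}\frac{\zeta(1-a)}{\zeta(-a)}-\frac i{z^{1+a}}\cot\frac{\pi a}2+\frac{i\,g_a(z)}{\zeta(-a)},
\]
where, up to a polynomial,
\begin{equation}\label{g}
g_a(z)=\frac{\cos\frac{\pi a}2}{\pi i}\int_{(s_0)}\frac{\zeta(s)\zeta(s-a)\Gamma(s)}{\sin\frac{\pi(s-a)}2}(2\pi z)^{-s}\,ds\qquad(z\in\C').
\end{equation}
Here $s_0<\min(0,\Re a)$ is fixed and is not an integer. A polynomial does not affect high derivatives, so we take \eqref{g} as the definition of $g_a$. It vanishes when $a$ is an odd integer, and \emph{we exclude this trivial case throughout}.

Implied constants may depend on $a$, on $\tau$, and on the fixed numbers $\eps>0$ (small) and $B,J$ (large). The letter $C$ denotes a constant depending only on $a$.

Put $\K(X)=2X^{-a/2}K_a(2\sqrt X)$, where $K_a$ is the Bessel function. For $|\arg z|<\frac32\pi$ let
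\[
W_m(z):=\frac1{m!}\int_0^\infty e^{-u}u^{m+a}\K(uz)\,du,\qquad F_m(z):=\sum_{\ell=1}^\infty\sigma_a(\ell)W_m(\ell z).
\]

\begin{theo}\label{tright}
Let $\tau\in\C'$ and $z_\pm=\pm2\pi i/\tau$, with $\arg z_\pm=\pm\frac\pi2-\arg\tau$. For $m>|s_0|$,
\begin{equation}\label{exact}
\frac{g_a^{(m)}(\tau)}{m!}=\frac{2(-1)^m\cos\frac{\pi a}2}{\pi\tau^{m+1+a}}\pr{e^{\pi ia/2}F_m(z_+)+e^{-\pi ia/2}F_m(z_-)},
\end{equation}
and the series converge absolutely. There are polynomials $Q_0=1,Q_1,\dots$, depending only on $a$, such that for fixed $z\ne0$ with $|\arg z|\le\pi$, as $m\to\infty$,
\begin{equation}\label{expansion}
\frac{F_m(z)}{\sqrt\pi\,m^{\frac a2-\frac14}}=\sum_{j<J}\sum_{\ell\le L}\frac{\sigma_a(\ell)Q_j(\ell z)}{(\ell z)^{\frac a2+\frac14}(m\ell z)^{\frac j2}}\,e^{\frac{\ell z}2-2\sqrt{m\ell z}}+O\pr{m^{-\frac J2}\big|e^{-2\sqrt{mz}}\big|}.
\end{equation}
Here $L=1$ if $|\arg z|<\pi$, and $L=\infty$ if $|\arg z|=\pi$.
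\end{theo}

This is a complete expansion whenever $\Re\tau\ge0$. For $\Re\tau>0$ its first term is
\[
(-1)^m\cos\frac{\pi a}2\,\frac{2^{\frac74-\frac a2}}{\pi^{\frac34+\frac a2}}\,\frac{m^{\frac a2-\frac14}e^{-2\sqrt{\pi m/\tau}}}{\tau^{m+\frac34+\frac a2}}\cos\pr{2\sqrt{\frac{\pi m}\tau}-\frac\pi8(2a-1)-\frac\pi\tau},
\]
the main term of \cite[Theorem~2]{BC}. (The arXiv version prints $\pi\tau m$ for $\pi m/\tau$ and $+\pi\tau$ for $-\pi/\tau$; the formulas agree at $\tau=1$.)

Since $\overline{g_a(z)}=g_{\bar a}(\bar z)$, it remains to consider
\[
\tau=x+iy,\qquad x<0<y,
\]
and we assume this for the rest of the section. Define $b_m$ by
\[
\frac{g_a^{(m)}(\tau)}{m!}=-\frac{1+e^{-\pi ia}}\pi\pr{\frac iy}^{m+1}b_m.
\]
A fraction $r=h/k$ is always reduced, with $k\ge1$. We set $\omega_r=iy/(\tau-r)$ and
\[
T_m(r):=\omega_r^{m+1}\pr{\frac{\zeta(1-a)}{k^{1-a}}+\frac{\zeta(1+a)}{k^{1+a}}\pr{\frac{\omega_r}{2\pi y}}^a\frac{\Gamma(m+1+a)}{m!}}.
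\]
At $a=0$ such expressions denote their limits, so that then
\[
T_m(r)=\frac{\omega_r^{m+1}}k\pr{\log\frac{\omega_r}{2\pi yk^2}+\frac{\Gamma'}\Gamma(m+1)+2\gamma}.
\]
Finally, let
\[
\alpha=|\Re a|,\qquad a^+=\max(\Re a,0),\qquad\kappa=\min\pr{\frac{1+\alpha}4,\frac{1+5\alpha}{12}}.
\]

\begin{theo}\label{tpoint}
Let $r$ be the last convergent of $x$ with denominator at most $m^{1/4}$. Then
\begin{equation}\label{point}
b_m=T_m(r)+O\big(m^{a^+-\kappa+\eps}\big),
\end{equation}
locally uniformly in $x<0$. If $\alpha>1$ one may take $\eps=0$. For every irrational $x$,
\begin{equation}\label{Omega}
b_m-T_m(r)=\Omega\big(m^{a^+-\frac{1+\alpha}4}\big).
\end{equation}
\end{theo}

The error term is therefore best possible for $\alpha>1$, and best possible up to $m^\eps$ for $\alpha=1$. In mean square there is an asymptotic formula in all cases.

\begin{theo}\label{tmean}
For every $a$ and every $x<0<y$, as the integer $M$ tends to infinity,
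\[
\sum_{M<m\le2M}|b_m|^2\sim\sum_{\substack{r=h/k\\k\le\sqrt M}}\ \sum_{M<m\le2M}|T_m(r)|^2.
\]
\end{theo}

For irrational $x$, let $\mu\in[2,\infty]$ be the supremum of the $\mu'$ for which $|x-h/k|\le k^{-\mu'}$ has infinitely many solutions. For rational $x$ we put $\mu=\infty$.

\begin{theo}\label{texp}
Let $\theta=a^+-\dfrac{1+\alpha}{2\mu}$. Then
\begin{gather}
\limsup_{M\to\infty}\frac1{2\log M}\log\bigg(\frac1M\sum_{M<m\le2M}|b_m|^2\bigg)=\theta,\label{exp2}\\
\theta\le\limsup_{m\to\infty}\frac{\log|b_m|}{\log m}\le\max(\theta,a^+-\kappa).\label{expinf}
\end{gather}
In particular the upper limit in \eqref{expinf} equals $\theta$ if $\mu\ge6(1+\alpha)/(1+5\alpha)$. This includes every $x$ when $\alpha\ge1$, and every $a$ when $\mu\ge6$.
\end{theo}

By \eqref{exp2}, the bound $b_m\ll m^{\theta+\eps}$ always holds outside a set of density zero. For the divisor function we can be more explicit.

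\begin{coro}
Let $a=0$ and let $x$ be irrational, with convergents $h_n/k_n$. Then
\[
\limsup_{m\to\infty}|b_m|=2\limsup_{n\to\infty}\frac{\log k_{n+1}}{k_n}.
\]
If $x$ has bounded partial quotients, then
\[
\sum_{m\le M}|b_m|^2\sim\frac y{4\pi^{3/2}}\sqrt M\,\log^3M.
\]
\end{coro}

We expect \eqref{point} to hold with $\kappa=\frac{1+\alpha}4$ for all $a$. The upper limit in \eqref{expinf} would then always be $\theta$. The next result, in the spirit of Jutila~\cite{Ju1}, shows how strong that statement is.

\begin{theo}\label{tzeta}
Let $a=0$, $y=\frac1{2\pi}$ and $0<\kappa_0\le\frac14$. If \eqref{point} holds with $\kappa_0$ in place of $\kappa$, uniformly for $-2\le x\le-1$, then $\zeta(\frac12+it)\ll t^{\frac14-\frac{\kappa_0}2+\eps}$ for $t\ge2$.
\end{theo}

The value $\kappa_0=\frac14$ would give the exponent $\frac18$, well below Bourgain's $\frac{13}{84}$ \cite{Bo}.

\section{The right half plane}

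We start from the Bessel integrals used in \cite{BC}. For $a=0$, $\tau=1$ they were identified with confluent hypergeometric functions in \cite{AM}.

\begin{proof}[Proof of Theorem~\ref{tright}]
Differentiate \eqref{g} $m$ times, apply the functional equation to both zeta functions, and put $w=1+a-s$. This gives
\begin{align*}
g_a^{(m)}(\tau)=\frac{4(-1)^m\cos\frac{\pi a}2}{\pi\tau^{m+1+a}}\cdot\frac1{2\pi i}\int&\zeta(w)\zeta(w-a)\Gamma(w)\Gamma(w-a)\\
&\times\Gamma(m+1+a-w)\cos\frac{\pi(w-a)}2\pr{\frac{2\pi}\tau}^{-w}dw
\end{align*}
along the line $\Re w=1+\Re a-s_0>1+a^+$. The product of the last two factors is $\frac12\sum_\pm e^{\pm\pi ia/2}z_\pm^{-w}$. Since $\K$ has Mellin transform $\Gamma(w)\Gamma(w-a)$, we have
\[
m!\,W_m(z)=\frac1{2\pi i}\int\Gamma(w)\Gamma(w-a)\Gamma(m+1+a-w)z^{-w}\,dw,
\]
first for $z>0$ and then, by continuation, for $|\arg z|<\frac32\pi$. Expanding $\zeta(w)\zeta(w-a)$ in its absolutely convergent Dirichlet series yields \eqref{exact}.

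For \eqref{expansion} we use the standard estimates, valid for $|\arg X|\le\pi$,
\begin{gather}
\K(X)\ll\big(|X|^C+|X|^{-C}\big)\big|e^{-2\sqrt X}\big|,\label{Kb}\\
\K(X)\sim\sqrt\pi X^{-\frac a2-\frac14}e^{-2\sqrt X}\big(1+c_1X^{-\frac12}+c_2X^{-1}+\cdots\big)\qquad(X\to\infty),\label{Ka}
\end{gather}
together with
\begin{equation}\label{gauss}
\frac{e^{-u}u^m}{m!}\le e^{m-u}\pr{\frac um}^m\le e^{-(\sqrt u-\sqrt m)^2}.
\end{equation}
Let $Z=\ell z$, where $\ell=1$ if $|\arg z|<\pi$, and $\ell\le m^{1/12}$ if $|\arg z|=\pi$. In both cases $\Re\sqrt Z$ is bounded. Write $u=m+v\sqrt m$ in the integral for $W_m(Z)$. The range $u\le1$ contributes $O(m^C/m!)$. By \eqref{Kb} and \eqref{gauss}, the rest of the range $|v|>m^{1/12}$ contributes $O(m^{-B}|e^{-2\sqrt{mZ}}|)$.

For $|v|\le m^{1/12}$ we apply \eqref{Ka} and the formulas of Stirling and Taylor. For any $J'$, the integrand with respect to $dv$ becomes
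\[
\frac{\sqrt\pi\,m^{\frac a2-\frac14}e^{-2\sqrt{mZ}}}{Z^{\frac a2+\frac14}}\cdot\frac{e^{-\frac{v^2}2-v\sqrt Z}}{\sqrt{2\pi}}\bigg(\sum_{j<J'}\frac{R_j}{(mZ)^{j/2}}+O\big(m^{-J'/4}\big)\bigg),
\]
where $R_0=1$ and each $R_j$ is a polynomial in $v^2$, $v\sqrt Z$ and $Z$. We extend the integration to $v\in\R$, with negligible error. The Gaussian integral of $R_j$ has the form $e^{Z/2}Q_j(Z)$, because it is even in $\sqrt Z$. Taking $J'$ large and summing over $\ell$, we get the right side of \eqref{expansion}. When $|\arg z|=\pi$, the factor $e^{Z/2}=e^{-\ell|z|/2}$ allows us to complete the sum over $\ell$ and to absorb the terms with $j\ge J$.

It remains to bound the other $\ell$. If $|\arg z|<\pi$, then $\varrho=\Re\sqrt z>0$, and for $\ell\ge2$ we have $\K(u\ell z)\ll(u\ell)^{-B}e^{-\frac52\varrho\sqrt u}$. By \eqref{gauss}, $W_m(\ell z)\ll\ell^{-B}e^{-\frac52\varrho\sqrt m}$, which is enough.

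If $\arg z=\pm\pi$, we rotate the path to $\arg u=\mp m^{-1/2}$. There $\Re\sqrt{u\ell z}\gg\sqrt{|u|\ell/m}$, so \eqref{Kb} gives $\K(u\ell z)\ll m^C(|u|\ell/m)^{-B}$. Since $(\cos m^{-1/2})^{-m}\ll1$, it follows that $W_m(\ell z)\ll m^{C+\Re a}\ell^{-B}$. The terms with $\ell>m^{1/12}$ are therefore negligible.
\end{proof}

\section{An expansion over fractions}

From now on $\tau=x+iy$ with $x<0<y$. Let
\[
P_m(t):=2\pi y\,\frac{(2\pi yt)^m}{m!}\,e^{-2\pi yt},\qquad A_m:=\sum_{n=1}^\infty\sigma_a(n)\e{nx}P_m(n).
\]
The first step is a form of the relation in \cite{LZ} that recovers a periodic function from its period function.

\begin{lemma}\label{lrefl}
We have $b_m=A_m+O(m^{-B})$, locally uniformly in $x<0$.
\end{lemma}

\begin{proof}
For $\Im z>0$ we have $(-z)^{-s}=e^{\pi is}z^{-s}$. Since $1-e^{\pi i(s-a)}=-2ie^{\pi i(s-a)/2}\sin\frac{\pi(s-a)}2$, formula \eqref{g} gives
\[
g_a(z)-e^{-\pi ia}g_a(-z)=-2i(1+e^{-\pi ia})\cdot\frac1{2\pi i}\int_{(s_0)}\zeta(s)\zeta(s-a)\Gamma(s)(-2\pi iz)^{-s}\,ds.
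\]
On moving the line to the right, the last factor becomes $\s_a(z)$ plus finitely many multiples of functions $z^w\log^jz$. These functions and $g_a(-z)$ continue to the disc $|z-\tau|<|\tau|$, whose radius exceeds $y$. Their contribution to $b_m$ is thus exponentially small. Finally, $\s_a^{(m)}(\tau)/m!=(i/y)^mA_m/(2\pi y)$.
\end{proof}

The estimates for $A_m$ in this section and the next are uniform in $x\in\R$. Let $M$ be a large integer, let $M\le m\le2M$, and put
\[
H=\sqrt M,\qquad N=\frac m{2\pi y},\qquad\eta_r=x-r,\qquad\lambda_r=1+H|\eta_r|.
\]
We have $\omega_r^{-1}=1-i\eta_r/y$, and fractions with denominators at most $K$ are $K^{-2}$ apart. Hence
\begin{equation}\label{basic}
|\omega_r|^M\ll\lambda_r^{-B},\qquad\sum_{r:\,k\le K}\lambda_r^{-2}\ll1+\frac{K^2}H.
\end{equation}
Define
\begin{align*}
\nu_m&=M^{-a}\Gamma(m+1+a)/m!,&\beta_k&=M^{a^+}k^{-1-\alpha}&&\text{if }a\ne0,\\
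\nu_m&=\tfrac{\Gamma'}\Gamma(m+1)-\log M,&\beta_k&=k^{-1}\log(2H/k)&&\text{if }a=0.
\end{align*}
Then $T_m(r)=\omega_r^{m+1}(u_r+v_r\nu_m)$, with $u_r,v_r$ independent of $m$. For $k\le H$,
\begin{equation}\label{uv}
|u_r|+|v_r|\ll\beta_k\lambda_r^{1+\alpha},\qquad\text{and}\qquad|u_r|+|v_r|\asymp\beta_k\quad\text{if }|\eta_r|\le1.
\end{equation}
The lower bound uses the fact that $\zeta(s)\ne0$ for $\Re s\ge1$. In particular $T_m(r)\ll\beta_k\lambda_r^{-B}$.

Fix a smooth function $w$ supported in $[\frac13,4]$ and equal to $1$ on $[\frac12,3]$. Let $P(t)=P_m(t)w(2\pi yt/M)$ and
\[
I_r(f):=\int_0^\infty P(t)f(t)\e{\eta_rt}\,dt.
\]
We write $f\prec\beta$ if $t^jf^{(j)}(t)\ll_j\beta$ for all $j\ge0$ and $\frac13\le2\pi yt/M\le4$. By Stirling's formula, the functions $v\mapsto HP(N+Hv)$ lie in a bounded subset of the Schwartz space. Hence $f\prec\beta$ implies $I_r(f)\ll\beta\lambda_r^{-B}$.

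Fix also a smooth function $V$ on $(0,\infty)$ with $V(u)+V(1/u)=1$ and $V(u)=0$ for $u\ge2$. Put
\[
f_c(t)=\frac{c^a+(t/c)^a}c\,V\pr{\frac c{\sqrt t}},\qquad\rho_k=\sum_{j\ge1}f_{jk},\qquad\rho_k^0(t)=\frac{\zeta(1-a)}{k^{1-a}}+\frac{\zeta(1+a)}{k^{1+a}}\,t^a.
\]
The next lemma is a version of the familiar smoothed Ramanujan expansion of $\sigma_a$; compare~\cite{Yo}.

\begin{lemma}\label{lfarey}
We have
\begin{equation}\label{farey}
A_m=\sum_{c\ge1}\sum_{d\in\Z}I_{d/c}(f_c)+O(M^{-B})=\sum_{r=h/k}I_r(\rho_k)+O(M^{-B}),
\end{equation}
where only $c,k\ll H$ contribute. For $k\le H$,
\begin{equation}\label{rho}
\rho_k-\rho_k^0\prec H^{\Re a-1}(k/H)^B,\qquad I_r(\rho_k^0)=T_m(r)+O(M^{-B}\lambda_r^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
Replacing $P_m$ by $P$ changes $A_m$ by an exponentially small amount. We have $\sigma_a(n)=\sum_{c\mid n}cf_c(n)$, and Poisson summation over the multiples of $c$ gives \eqref{farey}.

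The Mellin transform $\tilde V(s)=-s^{-1}\int_0^\infty V'(u)u^s\,du$ is odd and decays rapidly in vertical strips. Its only pole is at $0$, with residue $1$. With $u=k/\sqrt t$,
\[
\rho_k(t)=\frac{t^{a/2}}k\cdot\frac1{2\pi i}\int_{(1+\alpha)}\tilde V(s)\big(\zeta(1+s-a)u^a+\zeta(1+s+a)u^{-a}\big)u^{-s}\,ds.
\]
Move the line to $\Re s=-B-1$. For $a\neq0$ the residues at $s=\pm a$ cancel, and the residue at $0$ gives $\rho_k^0(t)$. The resulting identity persists at $a=0$ by continuity. This proves the first part of \eqref{rho}.

Euler's integral shows that $\int_0^\infty P_m(t)\rho_k^0(t)\e{\eta_rt}\,dt=T_m(r)$. The second part follows on integrating by parts twice in the contribution of $P_m-P$.
\end{proof}

\section{An exponential sum}

The error term in Theorem~\ref{tpoint} comes from the following estimate. We write $\sum^\flat$ for a sum over the pairs of integers $(c,d)$ for which the reduced denominator of $d/c$ exceeds $\sqrt H$.

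\begin{lemma}\label{lweyl}
Let $G$ be smooth and supported in $[\frac12,2]\times[-1,1]$, with each derivative $O(1)$. Let $N\asymp H^2$ and $\sqrt H\ll D\ll H$. Then, uniformly in $x\in\R$,
\[
S:=\sideset{}{^\flat}\sum_{c,d}G\pr{\frac cD,H\Big(x-\frac dc\Big)}\e{N\Big(x-\frac dc\Big)}\ll\min\pr{\frac{D^2}H,\,DH^{-\frac16+\eps}}.
\]
\end{lemma}

\begin{proof}
Let $I=[x-\frac1H,x+\frac1H]$. For $K\ge\sqrt H$, the interval $I$ contains $O(K^2/H)$ fractions with denominator in $(K,2K]$. Each accounts for $O(D/K)$ pairs. Summing over dyadic $K\le2D$ gives the first bound. We may now assume that $H$ is large and $D\ge H^{5/6}$.

The interval $I$ contains $O(1)$ fractions with denominator in $(H^{1/6},H^{1/2}]$. We put their pairs back into $S$, at a cost of $O(DH^{-1/6})$. It contains at most one fraction with denominator at most $H^{1/6}$.

\medskip
\emph{Case 1: some $h/k$ satisfies $k^2\delta\le2H^{-1/3}$, where $\delta=H^{-1}+|x-h/k|$.}

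If $I$ contains a fraction with denominator at most $H^{1/6}$, we choose it as $h/k$. Up to $O(DH^{-1/6})$, $S$ is then the sum over all pairs with $j:=ch-dk\ne0$. Since $h/k-d/c=j/(kc)$, we have $|j|\le2Dk\delta$.

For fixed $j$ the pairs are $(c_0+nk,d_0+nh)$ with $n\in\Z$. Increasing $n$ by one moves the point $(c,H(cx-d))$ by a distance $\asymp kH\delta$, and this point is $O(D)$ on the support. So $n$ lies in an interval of length $O(D/(kH\delta))$, and $D/(kH\delta)\gg1$. On this interval the weight has bounded variation, and the phase has second derivative of size $H^2k|j|/D^3$. Van der Corput's second derivative test bounds the total by
\[
\ll\sum_{1\le j\le2Dk\delta}\bigg(\frac D{kH\delta}\Big(\frac{H^2kj}{D^3}\Big)^{\frac12}+\Big(\frac{H^2kj}{D^3}\Big)^{-\frac12}\bigg)\ll Dk\delta^{\frac12}+\frac{D^2\delta^{\frac12}}H\ll DH^{-\frac16}.
\]

\emph{Case 2: there is no such fraction.}

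Now the sum is unrestricted. Consider the lattice of covolume one
\begin{equation}\label{lattice}
\Lambda=\big\{\big(c/\sqrt H,\ \sqrt H(cx-d)\big):c,d\in\Z\big\},
\end{equation}
with the maximum norm $|\cdot|$. Put $U=D/\sqrt H$, so that $H^{1/3}\le U\ll H^{1/2}$. Then
\[
S=\sum_{p\in\Lambda}\phi(p),\qquad\phi(u,v)=G\pr{\frac uU,\frac vu}\e{\frac NH\cdot\frac vu}.
\]
By the assumption of this case, every $q=(q_1,q_2)\in\Lambda$ with $q_1\ne0$ satisfies
\begin{equation}\label{minor}
|q_1|\ge H^{-1/2},\qquad|q_1|\,|q|\ge H^{-1/3}.
\end{equation}
The other points are the multiples of $(0,\sqrt H)$. It follows that, for $0<Y\le X\ll\sqrt H$,
\begin{equation}\label{count}
\#\{q\in\Lambda:|q_1|\le Y,\ |q_2|\le X\}\ll1+XY+H^{1/6}\sqrt{XY}.
\end{equation}
Indeed, if these points span the plane, their number is at most a constant times the area of the box. Otherwise they are multiples $nq$ of one vector, and either $q_1=0$ or $n^2|q_1||q|\le XY$.

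Let $R=UH^{-1/3}$ and $\mathcal Q=\{q\in\Lambda:|q|\le R\}$. Some square of side $R$ contains at least $R^2$ lattice points, so $\#\mathcal Q\ge R^2$. By \eqref{count} there are $O(U^2)$ points with $|p|\ll U$. Averaging over shifts in $\mathcal Q$ and applying Cauchy's inequality, we obtain
\begin{equation}\label{weyl}
|S|^2\ll\frac{U^2}{(\#\mathcal Q)^2}\sum_{q',q''\in\mathcal Q}|\Phi(q'-q'')|,\qquad\Phi(q):=\sum_{p\in\Lambda}\phi(p+q)\overline{\phi(p)}.
\end{equation}

Clearly $\Phi(0)\ll U^2$. Let $0<|q|\le2R$, so that $q_1\ne0$, and put $X=H|q|/U^2$ and $Y=H|q_1|/U^2$. By \eqref{minor},
\[
U^{-1}\ll Y\le X\ll H^{2/3}U^{-1}\le H^{1/3},\qquad XY\gg H^{-1/3}.
\]
The dual of $\Lambda$ is its rotation by a right angle. So Poisson summation gives
\[
\Phi(q)=\sum_{\xi\in\Lambda}\iint G_q(u,v)\,\e{\frac NH\cdot\frac{q_2u-q_1v}{u(u+q_1)}-\xi_2u+\xi_1v}\,du\,dv,
\]
where $G_q$ is supported in $u\asymp U$, $v\ll U$ and has derivatives of order $j$ of size $O(U^{-j})$.

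Integration by parts shows that each integral is $\ll U^2(1+|\xi_1|/Y)^{-B}(1+|\xi_2|/X)^{-B}$. We may therefore assume $|\xi_1|\le H^\eps Y$ and $|\xi_2|\le H^\eps X$. The phase is linear in $v$, so the inner integral over $v$ is
\[
\ll U\bigg(1+U\bigg|\xi_1-\frac{Nq_1}{Hu(u+q_1)}\bigg|\bigg)^{-2}.
\]
The expression inside the absolute value has derivative of size $Y/U$ in $u$. Hence each double integral is $O(U/Y)$, and \eqref{count} gives
\[
\Phi(q)\ll H^{2\eps}\,\frac UY\big(XY+H^{1/6}\sqrt{XY}\big)\ll H^{2\eps}\Big(H^{2/3}+UH^{1/6}\sqrt{|q|/|q_1|}\Big).
\]

Divide these $q$ into dyadic classes $|q_1|\asymp Y'$, $|q|\asymp X'$. A non-empty class has $H^{-1/3}\ll X'Y'\ll R^2\ll H^{1/3}$, so by \eqref{count} it has $O(H^{1/6}\sqrt{X'Y'})$ elements. Therefore
\[
\sum_{0<|q|\le2R}\sqrt{|q|/|q_1|}\ll H^{1/6}R\log H.
\]
Each $q$ occurs at most $\#\mathcal Q$ times as a difference in \eqref{weyl}. We conclude that
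\[
|S|^2\ll H^{3\eps}U^2\pr{\frac{U^2}{R^2}+H^{2/3}+\frac{UH^{1/3}}R}\ll U^2H^{\frac23+3\eps}=D^2H^{-\frac13+3\eps}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{point}]
Take $M=m$. By \eqref{rho}, the fractions with denominator at most $\sqrt H$ contribute the sum of their terms $T_m$ to \eqref{farey}, up to $O(M^{-B})$.

The convergent $r=h/k$ satisfies $k\le\sqrt H$ and $|kx-h|\le1/\sqrt H$. Any other fraction $r'=h'/k'$ then satisfies
\[
1\le k'|kx-h|+k|k'x-h'|\le k'\lambda_{r'}/\sqrt H.
\]
By \eqref{basic} and \eqref{uv},
\begin{equation}\label{others}
\sum_{r'\ne r,\ k'\le\sqrt H}|T_m(r')|\ll M^{a^+}H^{-\frac{1+\alpha}2},
\end{equation}
with an extra factor $\log H$ if $a=0$.

What remains of \eqref{farey} is $\sum^\flat I_{d/c}(f_c)$. With $\eta=x-d/c$,
\[
I_{d/c}(f_c)=\e{N\eta}\int HP(N+Hv)f_c(N+Hv)\e{H\eta v}\,dv.
\]
Use a smooth dyadic partition of unity to restrict to $D/2\le c\le2D$, where $\sqrt H\ll D\ll H$. The integral is then $M^{a^+}D^{-1-\alpha}$ times a function of $(c/D,H\eta)$ lying in a bounded subset of the Schwartz space.

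A second partition restricts $H\eta$ to $[j-1,j+1]$ with $j\in\Z$, and gains a factor $(1+|j|)^{-2}$. Lemma~\ref{lweyl}, applied with $x-j/H$ in place of $x$, gives
\[
\sideset{}{^\flat}\sum_{c,d}I_{d/c}(f_c)\ll M^{a^+}\sum_DD^{-1-\alpha}\min\pr{\frac{D^2}H,DH^{-\frac16+\eps}}.
\]
If $\alpha>1$, the dyadic sum is $O(H^{-(1+\alpha)/2})$. If $\alpha\le1$, splitting it at $D=H^{5/6}$ shows that it is $O(H^{-(1+5\alpha)/6+2\eps})$. Lemma~\ref{lrefl} completes the proof.
\end{proof}

\section{The mean square}

Theorem~\ref{tmean} requires two lemmas. The first bounds the off-diagonal terms.

\begin{lemma}\label{loff}
Let $r=h/k$ and $s$ run over the fractions with denominator at most a fixed multiple of $H$. Let $z_r,z_r'$ be complex numbers growing at most like $\lambda_r^C$. For $M<n\le2M$,
\[
\sum_{r\ne s}z_r\overline{z'_s}\sum_{M<m\le n}(\omega_r\overline{\omega_s})^{m+1}\ll H\sum_rk\lambda_r^2|\omega_r|^{2M}\big(|z_r|^2+|z_r'|^2\big).
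\]
\end{lemma}

\begin{proof}
With $\varpi=\omega_r\overline{\omega_s}$, the inner sum is $(\varpi^{M+1}-\varpi^{n+1})/(\varpi^{-1}-1)$, and
\[
\frac1{\varpi^{-1}-1}=\frac{y^2}{iy(r-s)+\eta_r\eta_s}=\frac y{i(r-s)}+O\pr{\frac{|\eta_r\eta_s|}{(r-s)^2}}.
\]
We absorb the powers of $\omega_r$ and $\omega_s$ into the coefficients. Let $\delta_r=\min_{s\ne r}|r-s|$, so that $\delta_r\gg1/(kH)$. The weighted Hilbert inequality of Montgomery and Vaughan~\cite{MV} states that
\[
\bigg|\sum_{r\ne s}\frac{w_r\overline{w_s'}}{r-s}\bigg|\le\frac{3\pi}2\bigg(\sum_r\frac{|w_r|^2}{\delta_r}\bigg)^{\frac12}\bigg(\sum_r\frac{|w_r'|^2}{\delta_r}\bigg)^{\frac12},
\]
and this handles the first term.

For the second, the fractions are $\gg H^{-2}$ apart, so $\sum_{s\ne r}(r-s)^{-2}\ll kH^3$. It remains to use $2|w_r\eta_rw_s'\eta_s|\le|w_r\eta_r|^2+|w_s'\eta_s|^2$ and $H|\eta_r|\le\lambda_r$.
\end{proof}

The second lemma shows that the diagonal dominates, whatever the nature of $x$.

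\begin{lemma}\label{ldiv}
For every real $x$,
\[
Z(H):=H\sum_{\substack{r=h/k,\ k\le H\\|x-r|\le1/H}}\frac1{k^2}\longrightarrow\infty\qquad(H\to\infty).
\]
\end{lemma}

\begin{proof}
For rational $x$ the term $r=x$ suffices. Let $x$ be irrational, and suppose that $Z(H)\le Z_0$ along a sequence $H\to\infty$, where $Z_0\ge1$. All sums below are over fractions within $1/H$ of $x$.

Fix $0<\delta\le\frac12$. Since $cx$ is equidistributed modulo one, there are $(\delta^2+o(1))H$ pairs $(c,d)$ with $1\le c\le\delta H$ and $|cx-d|\le c/H$. A fraction accounts for at most $\delta H/k$ of them, so
\[
\sum_{k\le\delta H}\frac1k\ge\delta+o(1).
\]
This sum has at most $2\delta^2H+1$ terms. Put $\delta'=\delta/(3\sqrt{Z_0})$. Cauchy's inequality gives $\sum_{k\le\delta'H}1/k\le\sqrt2\,\delta/3+o(1)$. For large $H$ in the sequence we thus have $\sum_{\delta'H<k\le\delta H}1/k\ge\delta/2$, and by Cauchy's inequality again
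\[
H\sum_{\delta'H<k\le\delta H}\frac1{k^2}\ge\frac19.
\]
We repeat the argument with $\delta'$ in place of $\delta$. After more than $9Z_0$ steps we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmean}]
Put
\[
\Delta_r=\sum_{M<m\le2M}|T_m(r)|^2,\qquad\Delta=\sum_{r:\,k\le H}\Delta_r,\qquad A_m^0=\sum_{r:\,k\le H}T_m(r).
\]

\emph{The diagonal.} We claim that
\begin{equation}\label{lower}
\Delta_r\gg M\lambda_r^{-6}|\omega_r|^{2M}\beta_k^2\qquad\text{if }k\le H\text{ and }\lambda_r\le H^{1/6}.
\end{equation}
The difference $\nu_{m+1}-\nu_m$ equals $a\nu_m/(m+1)$ if $a\ne0$, and $1/(m+1)$ if $a=0$. Let $L=\lfloor c_0M\lambda_r^{-2}\rfloor$, with $c_0>0$ small in terms of $a$. For $M<m\le M+L$ we then have $|\nu_{m+L}-\nu_m|\gg\lambda_r^{-2}$. As $\nu_m\ll1$, it follows that
\[
|u_r+v_r\nu_m|+|u_r+v_r\nu_{m+L}|\gg\lambda_r^{-2}(|u_r|+|v_r|).
\]
Also $|\omega_r|^{m+1}\gg|\omega_r|^M$ for $m\le M+2L$. Now \eqref{lower} follows from \eqref{uv}. Since $\beta_k\gg H^{\Re a}/k$, we deduce that $\Delta\gg H^{2\Re a+1}Z(H)$. By Lemma~\ref{ldiv},
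\begin{equation}\label{small}
H^{2\Re a+1}=o(\Delta).
\end{equation}

\emph{Replacing $A_m$ by $A_m^0$.} Let $\rho_k^*=\rho_k-\rho_k^0$ for $k\le H$, and $\rho_k^*=\rho_k$ for $k>H$. Then $\rho_k^*\prec H^{\Re a-1}$, only $k\ll H$ occur, and $A_m-A_m^0=\sum_rI_r(\rho_k^*)+O(M^{-B})$.

The function $\rho_k^*(N+Hv)-\rho_k^*(N)$ and its derivatives in $v$ are $O(H^{\Re a-2}(1+|v|))$. Hence
\[
I_r(\rho_k^*)=\rho_k^*(N)\omega_r^{m+1}+O(H^{\Re a-2}\lambda_r^{-2}).
\]
By \eqref{basic} these errors add up to $O(H^{\Re a-1})$.

For any numbers $z_r\ll H^{\Re a-1}$ independent of $m$, Lemma~\ref{loff} and \eqref{basic} give
\[
\sum_{M<m\le2M}\Big|\sum_{r:\,k\ll H}z_r\omega_r^{m+1}\Big|^2\ll H^2\sum_{r:\,k\ll H}|z_r|^2\lambda_r^{-2}\ll H^{2\Re a+1}.
\]
Write $\rho_k^*(N)=\rho_k^*(N_0)+\int_{N_0}^N(\rho_k^*)'(t)\,dt$ with $N_0=M/(2\pi y)$. We apply the last bound to $z_r=\rho_k^*(N_0)$, and to $z_r=t(\rho_k^*)'(t)$ for $N_0\le t\le2N_0$. Minkowski's inequality then gives
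\begin{equation}\label{approx}
\sum_{M<m\le2M}|A_m-A_m^0|^2\ll H^{2\Re a+1}.
\end{equation}

\emph{The off-diagonal.} The sequence $\nu_m$ is bounded and has bounded variation on $(M,2M]$. By partial summation, Lemma~\ref{loff} and \eqref{uv},
\[
\sum_{M<m\le2M}|A_m^0|^2-\Delta\ll\sum_{r:\,k\le H}Hk\lambda_r^{4+2\alpha}|\omega_r|^{2M}\beta_k^2.
\]
Fix $0<\delta<1$. If $k\lambda_r^{10+2\alpha}\le\delta H$, then \eqref{lower} applies and the summand is $O(\delta\Delta_r)$. Otherwise $H/k<\delta^{-1}\lambda_r^{10+2\alpha}$, so
\[
\beta_k\ll H^{\Re a-1}(H/k)^{2+\alpha}\ll_\delta H^{\Re a-1}\lambda_r^C,
\]
and the summand is $O_\delta(H^{2\Re a}\lambda_r^{-2})$. The whole sum is therefore $O(\delta\Delta)+O_\delta(H^{2\Re a+1})$. As $\delta$ is arbitrary, the theorem follows from \eqref{small}, \eqref{approx} and Lemma~\ref{lrefl}.
\end{proof}

\begin{proof}[Proof of \eqref{Omega}]
Let $h_n/k_n$ be the convergents of $x$. Since $k_{n+2}\ge2k_n$, we have $k_{n+1}>2^{1/4}k_n$ for infinitely many $n$. For these $n$ take $M=k_n^4$. Then $r=h_n/k_n$ throughout $M<m\le2M$.

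Omitting $r$ changes $Z(H)$ by at most $1$. The preceding proof therefore also gives
\[
\sum_{M<m\le2M}|b_m-T_m(r)|^2\sim\Delta-\Delta_r.
\]
The fraction $r'=(h_n+h_{n-1})/(k_n+k_{n-1})$ has denominator at most $2\sqrt H$, and $\lambda_{r'}\le2$. By \eqref{lower}, the right side is at least $\Delta_{r'}\gg M^{1+2a^+-(1+\alpha)/2}$. This completes the proof of Theorem~\ref{tpoint}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{texp}]
Suppose that $\mu<\mu'<\infty$. Then $|\eta_r|\gg k^{-\mu'}$, and so
\begin{equation}\label{kbig}
k\gg(H/\lambda_r)^{1/\mu'}.
\end{equation}
If $\mu=\infty$, this holds trivially with $\mu'=\infty$. There are $O(1+K^2X/H)$ fractions with $k\asymp K$ and $\lambda_r\asymp X$. Sum over dyadic $K$ and $X$, using \eqref{kbig} and $H^{-1}\le H^{-2/\mu'}$. This gives
\[
\frac\Delta M\ll\sum_{r:\,k\le H}\beta_k^2\lambda_r^{-B}\ll M^{2a^+}H^{-(2+2\alpha)/\mu'}\log^3M.
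\]
Letting $\mu'\to\mu$ and using Theorem~\ref{tmean}, we get the upper bound in \eqref{exp2}.

For the lower bound, let $x$ be irrational and let $\mu'=2$ or $2<\mu'<\mu$. Infinitely many $r$ satisfy $|\eta_r|\le k^{-\mu'}$. With $M=\lfloor k^{2\mu'}\rfloor$, \eqref{lower} gives $\Delta/M\gg M^{2a^+-(1+\alpha)/\mu'}$. For rational $x$ we apply \eqref{lower} to $r=x$.

This proves \eqref{exp2}, and hence the lower bound in \eqref{expinf}. The upper bound follows from \eqref{point}, since $T_m(r)\ll\beta_k\lambda_r^{-B}\ll m^{\theta+\eps}$ by \eqref{kbig}.
\end{proof}

\begin{proof}[Proof of the Corollary]
For $k_n\le m^{1/4}<k_{n+1}$ and $r=h_n/k_n$, formula \eqref{point} gives
\[
|b_m|=|\omega_r|^{m+1}\,\frac{\log m}{k_n}+o(1).
\]
As $|\eta_r|\asymp1/(k_nk_{n+1})$, we have $\log m=2\log k_{n+1}+\log(m\eta_r^2)+O(\log k_n)$. Moreover $|\omega_r|^{m+1}\log(m\eta_r^2)$ is bounded above. Hence $|b_m|\le2k_n^{-1}\log k_{n+1}+o(1)$.

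Conversely, along a sequence of $n$ with $\log k_{n+1}\gg k_n$, the value $m=k_{n+1}^2$ lies in the above range for large $n$. It has $m\eta_r^2\to0$, so $|\omega_r|^{m+1}\to1$. This proves the first claim.

Now let $x$ have bounded partial quotients. The non-zero vectors of the lattices \eqref{lattice} then have length $\gg1$. So their primitive points have density $6/\pi^2$ in large dilates of any fixed polygon, uniformly in $H$. The fraction $r$ corresponds to the primitive point $(u,v)$ with $u=k/\sqrt H$ and $v/u=H\eta_r$. For $k\le H$,
\[
|T_m(r)|^2=\frac{4\log^2(\sqrt H/u)}{Hu^2}\exp\pr{-\frac{mv^2}{My^2u^2}}+O\pr{\frac{\log H}{Hu^2\lambda_r^B}}.
\]
Here $u^{-2}\ll\lambda_r$, so the points with $u\le U_0$ contribute $O_{U_0}(H^{-1}\log^2H)$. The error terms also contribute $O(H^{-1}\log^2H)$. In each dyadic range of $u$ beyond $U_0$ we compare the sum with an integral, and then let $U_0\to\infty$. This gives
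\[
\sum_{r:\,k\le H}|T_m(r)|^2\sim\frac{6y}{\pi^2}\sqrt{\frac\pi m}\int_1^{\sqrt H}4\log^2\frac{\sqrt H}u\,\frac{du}u\sim\frac{y\log^3m}{8\pi^{3/2}\sqrt m},
\]
uniformly for $M<m\le2M$. The second claim follows from Theorem~\ref{tmean} by dyadic summation.
\end{proof}

\section{A consequence for $\zeta(s)$}

\begin{proof}[Proof of Theorem~\ref{tzeta}]
Let $t$ be large and $X=t/2\pi$. Define
\[
d^*(n)=\sum_{k\le X^{1/4}}\rho_k^0(n)\sum_{\substack{h\bmod k\\(h,k)=1}}\e{-\frac{nh}k}.
\]
By Poisson summation, $\sum_nd^*(n)\e{nx}P_m(n)$ is the sum of $T_m(r)$ over all $r$ with $k\le X^{1/4}$. Let $m\asymp X$. By \eqref{basic}, the fractions with $k\asymp X^{1/4}$ contribute $O(X^{-1/4}\log X)$. The hypothesis, Lemma~\ref{lrefl} and \eqref{others} therefore give
\begin{equation}\label{hyp}
\sum_n\big(d(n)-d^*(n)\big)\e{nx}P_m(n)\ll X^{-\kappa_0+\eps}.
\end{equation}
By periodicity this holds for all real $x$.

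Choose a smooth $\varphi$, compactly supported in $(0,\infty)$, whose Mellin transform satisfies $\tilde\varphi(iv)\ge0$ for real $v$ and $\tilde\varphi(iv)\ge1$ for $|v|\le1$. Put $f(n)=n^{-1/2-it}\varphi(n/X)$.

Since $y=\frac1{2\pi}$, we have $f(n)=\sum_mP_m(n)f(n)$, and the terms with $|n-m|>X^{1/2+\eps}$ are negligible. On the remaining range $t\log n$ differs from its tangent line at $m$ by a function whose $j$-th derivative is $O(X^{2\eps-j(1/2+\eps)})$. Thus $f$ agrees there with a function whose Fourier transform has $L^1$ norm $O(X^{-1/2+O(\eps)})$. By \eqref{hyp},
\[
\sum_n\big(d(n)-d^*(n)\big)f(n)\ll X^{\frac12-\kappa_0+O(\eps)}.
\]
The second derivative test gives $\sum_n\rho_k^0(n)\e{-nh/k}f(n)\ll k^{-1}\log X$. Hence $\sum_nd^*(n)f(n)\ll X^{1/4}\log X$.

On the other hand, by Mellin inversion,
\[
\sum_nd(n)f(n)=\frac1{2\pi}\int_{-t^\eps}^{t^\eps}\zeta(\tfrac12+it+iv)^2\,\tilde\varphi(iv)X^{iv}\,dv+O(1).
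\]
On the critical line $\zeta(s)^2=\chi(s)|\zeta(s)|^2$, where $\chi(s)=\zeta(s)/\zeta(1-s)$ has modulus one. By Stirling's formula, $\chi(\frac12+it+iv)X^{iv}=\chi(\frac12+it)(1+o(1))$ uniformly for $|v|\le t^\eps$. Dividing by $\chi(\frac12+it)$ and taking real parts, we find
\[
\int_{-1}^1|\zeta(\tfrac12+it+iv)|^2\,dv\ll t^{\frac12-\kappa_0+O(\eps)}.
\]
The theorem now follows from Heath-Brown's inequality~\cite{HB}
\[
|\zeta(\tfrac12+it)|^2\ll\log t\,\bigg(1+\int_{-\log^2t}^{\log^2t}|\zeta(\tfrac12+it+iv)|^2e^{-|v|}\,dv\bigg).\qedhere
\]
\end{proof}

\end{document}
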